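# Secret key agreement with twin optical physically unclonable functions when the adversary holds copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twin optical physically unclonable functions (PUFs) allow two users to derive a common key from correlated speckle patterns. The existing key-length bound assumes uniform raw keys and an adversary who owns no further copy of the device. One leaked copy breaks the corresponding protocol. We remove both assumptions within the same scattering model. For an adversary who has fully characterized $K$ copies, we give an intensity-only protocol with an explicit finite-length security proof. Its key rate is $\Omega(K^{-12.22})$ at any fixed levels of environmental noise and nonzero fabrication noise, while no protocol exceeds $O(K^{-2})$. Leaked copies therefore cost only a polynomial factor. The protocol alternates parity comparisons with private products of bits, which amplifies geometrically the fraction of the users' correlation that the adversary cannot explain. The same argument gives a polynomial rate in Maurer's satellite model with a nearly noiseless eavesdropper. For $K=0$ we determine the optimal rate, up to a correction that vanishes as the number of input modes grows.

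## 1 Introduction

A physically unclonable function (PUF) is a disordered object whose response to a stimulus serves as a cryptographic secret. In the optical version, the stimulus is a shaped laser beam and the response is a speckle pattern [1]. Devices with closely matching responses, known as twins, have been made by three-dimensional nanoprinting [2] and, in electronics, from carbon nanotubes [3].

Nikolopoulos [4] recently analysed key agreement with twin optical PUFs. Alice sends Bob the syndrome of her binarized speckle, and both hash the reconciled string. For uniform raw keys with bit error rate (BER) $Q$, ideal reconciliation gives $1-H_{\rm bin}(Q)$ secret bits per raw bit, where $H_{\rm bin}$ is the binary entropy. The analysis covers one challenge and assumes that exactly two devices exist. Security in the presence of additional instances is left open. This is a concrete concern, since the experiment of Ref. [2] produced 63 usable copies of one structure.

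In the present work we bound the key length when the adversary, Eve, holds any number $K$ of copies. Our main result is the lower bound (17), which decreases only polynomially in $K$. It is derived from the scattering model, with no assumption on the entropy of the raw keys. Inequality (19) is a polynomial converse for all protocols and any number of challenges. For $K=0$, the setting of Ref. [4], inequality (20) shows that this converse is essentially attained.

The problem is a Gaussian instance of Maurer's satellite model [5,6], in which two-way *advantage distillation* can defeat a better-informed adversary [5,7–9]. That the rate is positive for finite $K$ can be deduced from known criteria [8,10]; our contribution concerns its size. The known positivity proofs use repetition blocks long enough to resolve the gap between Bob's and Eve's error exponents. They give rates exponentially small in the block length, and the gap closes as $K$ grows. Jost, Maurer and Ribeiro [11] obtained a rate inversely quadratic in the ratio of channel qualities (see also Ref. [12]). In their setting, however, the signal can be weakened until Eve herself has a constant error rate. The owners of twin PUFs cannot do this, because noise that they add does not reach Eve. Recent work on bound information and exact noise thresholds [13–15] concerns whether the rate vanishes. To our knowledge, no polynomial lower bound was known for fixed honest noise and a nearly noiseless adversary.

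The operations we use are known. The comparison step is the parity-check protocol of Refs. [5,7]. Gottesman and Lo [16] alternated it with private parities in quantum key distribution (QKD), and a related alternation underlies the polarization of statistical distance [17,18]. The new ingredient is inequality (8). It shows that comparisons performed at a BER close to $1/2$ nearly preserve a quantity that private products nearly double.

## 2 Methods

We use the model of Ref. [4], with $\mathcal N$ input modes and $\mathcal M$ output modes. The blueprint $\mathbf T^{(0)}$ is an $\mathcal M\times\mathcal N$ matrix with independent ${\rm CN}(0,\sigma^2)$ entries. Each device has transmission matrix $\mathbf T=\mathbf T^{(0)}+\mathbf W$, with its own fabrication error $\mathbf W$. A challenge is a unit vector $\mathbf x$ set by a phase-only spatial light modulator (SLM). A readout returns the squared moduli of the components of $(\mathbf T+\mathbf V)\mathbf x$, where the environmental perturbation $\mathbf V$ is drawn afresh each time. The entries of $\mathbf W$ and $\mathbf V$ are independent, with laws ${\rm CN}(0,\sigma_{\rm F}^2)$ and ${\rm CN}(0,\sigma_{\rm E}^2)$. The variances are known, and $\sigma_{\rm F}>0$. We write $\log$ for the logarithm to base 2.

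Alice and Bob hold devices with matrices $\mathbf T^{\rm (A)}$ and $\mathbf T^{\rm (B)}$. Eve knows exactly the matrices of $K$ further devices. Only their average $\overline{\mathbf T}$ matters, because their deviations from it are independent of $(\overline{\mathbf T},\mathbf T^{(0)},\mathbf T^{\rm (A)},\mathbf T^{\rm (B)})$.

We assume that a Hadamard matrix of order $\mathcal N$ exists, as it does for every power of two, and use its normalized rows as challenges. A one-bit SLM suffices for this. By unitary invariance of the Gaussian law, these challenges yield $n=\mathcal{MN}$ independent and identically distributed (i.i.d.) samples. After normalization to unit variance, the fields $X,Y,R,U$ of Alice, Bob, the blueprint and Eve in one sample satisfy

$$
X=\sqrt\rho\,R+\sqrt{1-\rho}\,N_{\rm A},\quad Y=\sqrt\rho\,R+\sqrt{1-\rho}\,N_{\rm B},\quad R=\sqrt\kappa\,U+\sqrt{1-\kappa}\,N_0. \tag{1}
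$$

Here $U,N_0,N_{\rm A},N_{\rm B}$ are independent ${\rm CN}(0,1)$ variables, and the users observe only $|X|^2$ and $|Y|^2$. The relevant parameters are

$$
\rho=\frac{\sigma^2}{\sigma^2+\sigma_{\rm F}^2+\sigma_{\rm E}^2},\qquad \kappa=\frac{K\sigma^2}{K\sigma^2+\sigma_{\rm F}^2},\qquad \Delta:=\frac{1-\kappa^2}{\rho^{-2}-1}. \tag{2}
$$

At fixed noise levels, $\Delta=\Theta(1/K)$ as $K\to\infty$.

## 3 Results

We first describe the protocol and the adversary. We then follow the data through each stage to obtain the key length, and compare it with the limit for arbitrary protocols.

### 3.1 Protocol for key agreement in the presence of copies

Bits take the values $\pm1$. Alice and Bob hold lists of bits $A_i$ and $B_i$ with correlation $m=\mathbb E[AB]=1-2Q$. They use three operations. The last two act on disjoint consecutive pairs, and an unpaired bit is dropped.

- *Dilution to $m'\le m$.* Each user flips each bit privately and independently with probability $(1-\sqrt{m'/m})/2$.
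- *Product.* Alice replaces $A_1,A_2$ by $A_1A_2$, and Bob does likewise. Nothing is announced.
- *Comparison.* The users announce $A_1A_2$ and $B_1B_2$. If these agree, they keep $A_1$ and $B_1$. Otherwise they keep nothing from the pair.

The protocol has four stages. The integers $j,n_{\rm f},r,\ell$ are fixed in advance, as specified below.

1. *Raw keys.* The samples are divided into $n_0=\lfloor n/6\rfloor$ blocks of six. For each block Alice announces an independent uniform angle $\theta$ and computes
$$
A=\operatorname{sgn}\cos\Big(\theta+\omega\sum_{i=1}^6|X_i|^2\Big),\qquad \omega^2=\frac1{2(1-\rho^2)}. \tag{3}
$$
Bob computes $B$ from his intensities in the same way.
2. *Amplification.* The users run $j$ cycles. Each consists of a dilution to $m_*=0.063$, one product and four comparisons.
3. *Error reduction.* They dilute to $m=\tanh(1/16)$ and perform six comparisons. They keep the first $n_{\rm f}$ bits, and abort if fewer remain.
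4. *Reconciliation and hashing.* Alice announces a uniformly random binary matrix with $r+\ell$ rows and applies it to her string, viewed as a vector over $\mathbb F_2$. She sends the first $r$ output bits as a syndrome. The other $\ell$ bits are her key. Bob decodes her string and computes the same bits.

### 3.2 Adversarial model

Eve has unlimited computing power. Her view consists of her $K$ transmission matrices and all messages, which travel over an authenticated channel. She has no access to the users' own devices. A protocol is *$\varepsilon$-secure* if the two keys and her view are within total variation distance $\varepsilon$ of an ideal outcome, in which the keys are equal, uniform on $\ell$ bits and independent of her view. An abort counts as a failure.

For $K\ge1$, every protocol in which only Alice speaks is insecure, including that of Ref. [4]. Eve can simulate Bob's readouts with one of her copies and run his algorithm. She then obtains Alice's key with the same probability as Bob, which is at least $1-\varepsilon$. Secrecy limits this probability to $2^{-\ell}+\varepsilon$, so even a one-bit key has $\varepsilon\ge1/4$.

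### 3.3 Advantage distillation

Let $Z$ denote Eve's information about one pair $(A,B)$. We call $A$ and $B$ *twin bits* if, almost surely,

$$
u:=\mathbb E[A|Z]=\mathbb E[B|Z]\quad\text{and}\quad v:=s-u^2\ge0,\qquad\text{where } s:=\mathbb E[AB|Z].
$$

Then $0\le s\le1$ and $m=\mathbb Es$. The conditional probabilities $p_{ab}=\Pr(A=a,B=b|Z)$ satisfy

$$
p_{ab}=\frac{1+(a+b)u+ab\,s}{4},\qquad p_{++}p_{--}-p_{+-}^2=\frac v4. \tag{4}
$$

The quantity we track is the *hidden fraction* of the correlation,

$$
\eta:=\frac{\mathbb Ev}{m}=1-\frac{\mathbb Eu^2}{m}\in[0,1].
$$

We also write $m=\tanh J$ and $\beta=Q/(1-Q)=e^{-2J}$.

**Raw bits.** Initially $Z=(\theta,U_1,\dots,U_6)$. Given $\theta$ and the blueprint fields, $A$ and $B$ are i.i.d. and independent of the $U_i$. If $h$ is their conditional mean, then $u=\mathbb E[h|Z]$ and $v={\rm Var}(h|Z)\ge0$. The raw bits are therefore twin bits.

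The Fourier series of the square wave gives

$$
\mathbb E_\theta\big[\operatorname{sgn}\cos(\theta+x)\,\operatorname{sgn}\cos(\theta+y)\big]=\frac8{\pi^2}\sum_{k=1,3,\dots}\frac{\cos k(x-y)}{k^2}.
$$

If $\Sigma$ is the covariance matrix of $(X,Y)$, a Gaussian integral gives

$$
\mathbb E\,e^{{\rm i}\xi(|X|^2-|Y|^2)}=\det\big[\mathbb 1-{\rm i}\xi\,\Sigma\,{\rm diag}(1,-1)\big]^{-1}=\frac1{1+\xi^2(1-\rho^2)}.
$$

Combining the two, we find $m=\mu(1/2)$, where

$$
\mu(y):=\frac8{\pi^2}\sum_{k=1,3,\dots}\frac1{k^2(1+k^2y)^6}.
$$

Next, $\mathbb Eu^2$ is the correlation obtained when Bob's fields are resampled independently given $Z$. By Eq. (1) this replaces $\rho$ by $\rho\kappa$, with $\omega$ unchanged. Since $1-\rho^2\kappa^2=(1-\rho^2)(1+\Delta)$, we have $\mathbb Eu^2=\mu((1+\Delta)/2)$. The ratio of the $k$th terms of the two series is $[1+\Delta k^2/(k^2+2)]^{-6}\le(1+\Delta/3)^{-6}$. Hence

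$$
m\ge\frac8{\pi^2}\Big(\frac23\Big)^6>0.071,\qquad \eta\ge\eta_0:=1-\Big(1+\frac\Delta3\Big)^{-6}\ge\frac{2\Delta}{1+2\Delta}. \tag{5}
$$

**Dilution and product.** A dilution multiplies $s$ and $u^2$ by the same factor $m'/m$. It preserves both the twin property and $\eta$. For a product, $Z'=(Z_1,Z_2)$, $u'=u_1u_2$ and $s'=s_1s_2\ge u'^2$. The outputs are twin bits with

$$
m'=m^2,\qquad \eta'=2\eta-\eta^2. \tag{6}
$$

A small hidden fraction is thus nearly doubled, at the price of a weaker correlation. We now show that comparisons restore the correlation without undoing this gain.

**Comparison.** A pair survives when it contains zero or two errors. The survival probability $q$ and the new correlation are

$$
q=\frac{1+m^2}2,\qquad m'=\frac mq,\qquad\text{so that}\quad J'=2J. \tag{7}
$$

Eve now holds $Z'=(Z_1,Z_2,\tau)$, where $\tau=\pm1$ is the announced product. Given $(Z_1,Z_2)$, the probability of surviving with product $\tau$ and kept bits $(a,b)$ is

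$$
P^\tau_{ab}=p^{(1)}_{ab}\,p^{(2)}_{\tau a,\tau b}.
$$

This matrix is symmetric. By Eq. (4), the sum of its entries and its determinant are

$$
S^\tau=\frac{1+2\tau u_1u_2+s_1s_2}4,\qquad \det P^\tau=\frac{v_1(1-s_2)^2+v_2(1-s_1)^2+4v_1v_2}{64}.
$$

The survivors are therefore twin bits, with $v'=4\det P^\tau/(S^\tau)^2\ge0$. The determinant does not depend on $\tau$. It vanishes if either $S^\tau$ does, so such outcomes can be omitted below. Using $1/S^++1/S^-\ge4/(S^++S^-)=8/(1+s_1s_2)$ and the symmetry between the two inputs, we obtain

$$
\mathbb Ev'=\frac1q\,\mathbb E\sum_\tau\frac{4\det P^\tau}{S^\tau}\ \ge\ \frac1q\,\mathbb E\,\frac{v_1(1-s_2)^2}{1+s_1s_2}\ \ge\ \frac{\mathbb Ev}q\;\mathbb E\,\frac{(1-s)^2}{1+s}.
$$

The last step uses $s_1s_2\le s_2$ and independence. The function $(1-s)^2/(1+s)=s-3+4/(1+s)$ is convex. Jensen's inequality and Eq. (7) then give

$$
\eta'\ \ge\ \eta\,\frac{(1-m)^2}{1+m}\ =\ \eta\,\frac{e^{-3J}}{\cosh J}\ \ge\ \eta\,e^{-3J-J^2/2}. \tag{8}
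$$

The loss is small whenever the correlation is weak. Since $J$ doubles at each comparison, successive losses form a geometric series.

All operations act on disjoint groups of independent items. We may give Eve the complete pattern of survivals and all data of the discarded groups. Conditioned on this information, the surviving triples $(A,B,Z)$ are i.i.d. with the law just computed, by induction over the steps.

**One cycle.** After the dilution and the product, $J=J_0:=\operatorname{artanh}m_*^2$, with $0.003969<J_0<0.003970$. Four comparisons raise the correlation to $\tanh(16J_0)>0.0634$, so the next dilution is possible. By inequality (8) they reduce $\ln\eta$ by at most

$$
45J_0+\tfrac{85}2J_0^2<0.180<\ln\tfrac65 .
$$

Together with Eq. (6), one cycle gives

$$
\eta'\ge g(\eta):=\tfrac56(2\eta-\eta^2). \tag{9}
$$

**Number of cycles.** Let $\eta_{i+1}=g(\eta_i)$, with $\eta_0$ from Eq. (5). Since $g$ increases on $[0,1]$, the hidden fraction after $i$ cycles is at least $\eta_i$. We choose $j$ as the first index with $\eta_j\ge3/4$. For $\eta\le4/5$,

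$$
\frac1{g(\eta)}-\frac54=\frac35\Big(\frac1\eta+\frac1{2-\eta}\Big)-\frac54\le\frac35\Big(\frac1\eta-\frac54\Big). \tag{10}
$$

Thus $j$ is finite. If $j\ge1$, then $\eta_{j-1}<3/4$, and Eqs. (5) and (10) imply

$$
\frac1{12}<\frac1{\eta_{j-1}}-\frac54\le\Big(\frac35\Big)^{j-1}\frac1{2\Delta}.
$$

This gives $(5/3)^j<10/\Delta$. In all cases,

$$
512^{\,j}\le\max\{1,10/\Delta\}^{\gamma},\qquad \gamma:=\frac{\ln512}{\ln(5/3)}<12.22. \tag{11}
$$

**Error reduction.** In stage 3 we follow the Bhattacharyya coefficient

$$
G:=\frac{2\,\mathbb E\sqrt{p_{++}p_{--}}}{1-Q}\le1 .
$$

We have $16p_{++}p_{--}=(1+s)^2-4u^2=(1+s-2u^2)^2+4u^2v$. Dropping the last term and using the weighted arithmetic–geometric mean inequality,

$$
G\ge\frac{1+m-2\,\mathbb Eu^2}{1+m}=(1-\eta)\beta+\eta\ge\beta^{1-\eta}.
$$

After the dilution in stage 3, $\beta=e^{-1/8}$ and $\eta\ge3/4$, so $G\ge e^{-1/32}$.

A comparison squares $\beta$, by Eq. (7). It also squares $G$. Indeed, $2\,\mathbb E\sum_\tau\sqrt{P^\tau_{++}P^\tau_{--}}=(2\,\mathbb E\sqrt{p_{++}p_{--}})^2$, and a pair survives without error with probability $(1-Q)^2$. After six comparisons,

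$$
\beta=e^{-8},\qquad G\ge e^{-2}. \tag{12}
$$

**Number of surviving bits.** Number the products and comparisons by $i=0,\dots,F-1$. Let $q_i$ be their survival probabilities, with $q_i=1$ for a product. Each cycle contributes at most $2\cdot4^4=512$ to $\prod_i(2/q_i)$. For a comparison $2/q=2m'/m$, so stage 3 contributes $64\tanh(4)/\tanh(1/16)<1025$. Therefore

$$
\prod_i\frac2{q_i}\le\Lambda:=1025\cdot512^{\,j}.
$$

Given the list length $n_i$, the next length is binomial with parameters $\lfloor n_i/2\rfloor$ and $q_i$. Define $\lambda_F=1/20$ and $1/\lambda_i=(2/q_i)(1+1/\lambda_{i+1})$. Since $1-e^{-\lambda}\ge\lambda/(1+\lambda)$,

$$
\mathbb E\big[e^{-\lambda_{i+1}n_{i+1}}\,\big|\,n_i\big]\le e^{-\lambda_i(n_i-1)}.
$$

Because $2/q_i\ge2$, we have $\sum_{i<F}\lambda_i\le1/20$ and $1/\lambda_0\le22\Lambda$. Iteration gives $\mathbb Ee^{-n_F/20}\le e^{1/20-n_0/(22\Lambda)}$. Put $L=\log(3/\varepsilon)$. By Markov's inequality, the protocol aborts with probability at most $\varepsilon/3$ if we take

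$$
n_{\rm f}=\Big\lfloor\frac{n_0}{1.1\Lambda}-1-20\ln\frac3\varepsilon\Big\rfloor\ \ge\ \frac n{6.6\Lambda}-14L-3. \tag{13}
$$

### 3.4 Error reconciliation

By Eq. (12), the remaining errors are i.i.d. with $Q=1/(1+e^8)$, whatever the original noise levels and the value of $K$. Bob selects the most probable error pattern consistent with the syndrome. We bound his failure probability by Gallager's method [19].

Let $P(\mathbf e)$ be the probability of the pattern $\mathbf e$. Any other pattern has the same syndrome with probability $2^{-r}$. At most $\sum_{\mathbf e'}[P(\mathbf e')/P(\mathbf e)]^{9/10}$ patterns are at least as probable as $\mathbf e$. Since $\min\{1,x\}\le x^{1/9}$, decoding fails with probability at most

$$
2^{-r/9}\Big(\sum_{\mathbf e}P(\mathbf e)^{9/10}\Big)^{10/9}=2^{-(r-n_{\rm f}H_{9/10})/9},
$$

where

$$
H_{9/10}=10\log(1+e^{-7.2})-9\log(1+e^{-8})<0.00642 .
$$

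The failure probability is thus at most $\varepsilon/3$ for

$$
r=\lceil0.00642\,n_{\rm f}+9L\rceil. \tag{14}
$$

### 3.5 Privacy amplification and secret-key length

Equation (12) also bounds Eve's knowledge of each remaining bit. By the Cauchy–Schwarz inequality,

$$
\sqrt{1-u^2}=2\sqrt{(p_{++}+p_{+-})(p_{--}+p_{+-})}\ge2\sqrt{p_{++}p_{--}}+2p_{+-}.
$$

The right-hand side has mean $(1-Q)G+Q\ge G$. Hence $\mathbb E(1-u^2)\ge G^2\ge e^{-4}$, and the conditional collision probability of one bit obeys

$$
P_{\rm c}:=\mathbb E\sum_a\Pr(A=a|Z)^2=\frac{1+\mathbb Eu^2}2\le1-\frac{e^{-4}}2<2^{-0.01327}. \tag{15}
$$

For the whole string it equals $P_{\rm c}^{n_{\rm f}}$.

We use the leftover hash lemma [20] in the following form. If a string has average conditional collision probability $P$ given some side information, then a $k$-bit two-universal hash of it is within total variation distance $\frac12\sqrt{2^kP}$ of a uniform string independent of the side information and the hash function.

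We apply the lemma to the syndrome and the key together, with $k=r+\ell$. By the triangle inequality, the key is within $\sqrt{2^{r+\ell}P_{\rm c}^{n_{\rm f}}}$ of being uniform and independent of Eve's entire view, syndrome included. This is at most $\varepsilon/3$ for

$$
\ell=\lfloor0.01327\,n_{\rm f}-r-2L\rfloor\ge0.00685\,n_{\rm f}-11L-2. \tag{16}
$$

The contributions of aborting, decoding and hashing add up to at most $\varepsilon$. We insert Eqs. (11) and (13), and note that $0.00685/(6.6\cdot1025)>10^{-6}$. This proves our main result.

*For every finite $K\ge0$, all $\sigma_{\rm F}>0$ and $\sigma_{\rm E}\ge0$, and every $0<\varepsilon<1$, the protocol yields an $\varepsilon$-secure key of length*

$$
\ell\ \ge\ \frac{10^{-6}\,n}{512^{\,j}}-12\log\frac1\varepsilon-20\ \ge\ 10^{-6}\,n\,\min\Big\{1,\frac\Delta{10}\Big\}^{\gamma}-12\log\frac1\varepsilon-20, \tag{17}
$$

*whenever the middle expression is positive.*

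Since $\Delta=\Theta(1/K)$, the key rate is $\Omega(K^{-\gamma})$. As an example, take $\sigma_{\rm F}=0.14\sigma$, $\sigma_{\rm E}=0.05\sigma$ and one leaked copy. Then $\Delta>0.85$ and $\eta_0>3/4$, so $j=0$. For $\mathcal M=\mathcal N=2^{16}$ and $\varepsilon=2^{-25}$, inequality (17) gives more than 3900 secret bits, where the protocol of Ref. [4] gives none.

The optical model entered only through Eq. (5), so the argument applies to any i.i.d. twin bits with $m,\eta>0$. If $m<m_*$, the users first perform comparisons until $J\ge J_*:=\operatorname{artanh}m_*$. These contribute at most $(2J_*/m)^2$ to $\prod_i(2/q_i)$. Their input values of $J$ sum to less than $2J_*$, so by inequality (8) they multiply $\eta$ by at least $e^{-7J_*}$. Inequality (10) then gives $(5/3)^j=O(1/\eta)$. The secret-key rate therefore satisfies

$$
S(A;B\|Z)\ge c\,m^2\eta^{\gamma} \tag{18}
$$

with an absolute constant $c>0$.

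In Maurer's binary satellite model, let Alice and Bob have error rate $\alpha$ and let Eve have error rate $\delta$. Then $m=(1-2\alpha)^2$ and $\eta=4\delta(1-\delta)$. For constant $\delta$, inequality (18) recovers the quadratic law of Ref. [11]. For $\delta\to0$, it shows that the rate remains polynomial in $\delta$.

### 3.6 Limits for arbitrary protocols

Consider any $\varepsilon$-secure protocol with $\varepsilon<1/2$ and any number of adaptively chosen challenges. Let $\mathbf k_{\rm A},\mathbf k_{\rm B}$ be its keys and $\mathcal V$ Eve's view. Every readout is a local randomized operation on $\mathbf T^{\rm (A)}$ or $\mathbf T^{\rm (B)}$. Local operations and public messages cannot increase the users' mutual information conditioned on Eve's view [5,6]. Hence

$$
I(\mathbf k_{\rm A};\mathbf k_{\rm B}|\mathcal V)\le I(\mathbf T^{\rm (A)};\mathbf T^{\rm (B)}|\overline{\mathbf T}).
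$$

Given $\overline{\mathbf T}$, each blueprint entry has variance $\sigma^2\sigma_{\rm F}^2/(K\sigma^2+\sigma_{\rm F}^2)$. The right-hand side therefore equals $nC_K$, where

$$
C_K=\log\frac1{1-\chi_K^2},\qquad \chi_K=\frac1{K+1+\sigma_{\rm F}^2/\sigma^2},
$$

and $\chi_K$ is the conditional correlation of corresponding entries.

Fano's inequality gives $H(\mathbf k_{\rm A}|\mathbf k_{\rm B})\le\varepsilon\ell+1$. Applied to a coupling of $\mathbf k_{\rm A}$ with the ideal key, it also gives $H(\mathbf k_{\rm A}|\mathcal V)\ge\ell-\varepsilon\ell-1$. Consequently

$$
\ell\le\frac{nC_K+2}{1-2\varepsilon}. \tag{19}
$$

Since $C_K=O(K^{-2})$, a polynomial loss in $K$ is unavoidable. If Eve knows the blueprint, the conditional mutual information vanishes and the rate is zero.

Inequality (19) applies to the whole lifetime of the devices. The concatenation of keys from fresh challenges proposed in Ref. [4] therefore cannot continue indefinitely, even for $K=0$. This agrees with earlier observations that an optical PUF holds a finite amount of extractable randomness [21,22].

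### 3.7 Optimal key rate without leaked copies

For $K=0$, inequality (19) is nearly attained with intensity measurements alone. We assume $\mathcal N\ge3$ and an SLM with at least two bits, and we allow repeated readouts. We use the theorem that, without side information at Eve, the key capacity of a finite i.i.d. source equals its mutual information [5,6]. For earlier mutual-information estimates of speckle, see Ref. [23].

Let $\mathbf t$ and $\mathbf t'$ be corresponding rows of the users' matrices. The average of repeated readouts converges almost surely to $|\mathbf t\mathbf x|^2+\sigma_{\rm E}^2$. For $a\ne b$, let $x_a$ and $x_b$ range over $\{\pm1,\pm{\rm i}\}/\sqrt{\mathcal N}$ with the other pixels fixed. The mean of $\mathcal N^2\bar x_ax_b(|\mathbf t\mathbf x|^2+\sigma_{\rm E}^2)$ over these sixteen masks is $t_a\bar t_b$. For distinct $a,b,c$ we also have $|t_a|^2=(t_a\bar t_b)(t_c\bar t_a)/(t_c\bar t_b)$ almost surely. Alice can thus consistently estimate the class $[\mathbf t]$ of her row modulo a global phase, and Bob can estimate $[\mathbf t']$.

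Mutual information is lower semicontinuous, and it is the supremum over finite quantizations. Since the rows are i.i.d., every rate below $I([\mathbf t];[\mathbf t'])$ bits per row is achievable with a finite number of readouts as $\mathcal M\to\infty$.

It remains to bound the cost of the missing phase. Normalize the entries to unit variance and let $\varphi=\arg t_1$. The law of $[\mathbf t]$ given $\mathbf t'$ depends only on $[\mathbf t']$, so

$$
I([\mathbf t];[\mathbf t'])=I([\mathbf t];\mathbf t')=\mathcal NC_0-I(\varphi;\mathbf t'\,|\,[\mathbf t]).
$$

Given $[\mathbf t]$, the phase is uniform. Given $\mathbf t'$ as well, its density is proportional to $e^{\nu\cos(\varphi-\varphi_0)}$ for some $\varphi_0$, with $\nu=2\chi_0|\langle\mathbf t,\mathbf t'\rangle|/(1-\chi_0^2)$. Since $1-\cos\phi\le\phi$ on $[0,\pi]$, the ratio of this density to the uniform one is at most

$$
\Big(\frac1\pi\int_0^\pi e^{-\nu\phi}\,{\rm d}\phi\Big)^{-1}\le1+\pi\nu .
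$$

The lost information is therefore at most $\mathbb E\log(1+\pi\nu)$. We apply Jensen's inequality with $\mathbb E|\langle\mathbf t,\mathbf t'\rangle|\le\mathcal N$. Together with inequality (19), this shows that the optimal rate $R_0$ per matrix element, for $\mathcal M\to\infty$ and then $\varepsilon\to0$, satisfies

$$
C_0-\frac1{\mathcal N}\log\Big(1+\frac{2\pi\mathcal N\chi_0}{1-\chi_0^2}\Big)\ \le\ R_0\ \le\ C_0. \tag{20}
$$

Neither side depends on the environmental noise, which affects only the number of readouts. For $\mathcal N=10^4$ and $\sigma_{\rm F}=0.14\sigma$, both sides equal 4.71 bits to two decimals. By comparison, the protocol of Ref. [4], run with one raw bit per output mode on each of $\mathcal N$ orthogonal challenges, yields less than one bit per matrix element.

### 3.8 The role of authentication

For $K\ge1$, authentication is indispensable. Eve's copy is statistically identical to Bob's, so on an unauthenticated channel she can take his place in any protocol. The unauthenticated seeding of QKD suggested in Ref. [4] therefore requires that no copy has leaked. Inequality (17) shows that, given an authenticated channel, the devices remain a source of secret key after a leak.

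## 4 Discussion and Conclusion

We have bounded the key obtainable from twin optical PUFs for every number of leaked copies. Without leaked copies, the optimal rate is $C_0-O(\log\mathcal N/\mathcal N)$ bits per matrix element. With $K$ leaked copies and fixed noise levels, it lies between constant multiples of $K^{-12.22}$ and $K^{-2}$. Fabrication noise is what makes the latter possible, because it prevents Eve from learning the blueprint exactly.

The polynomial bound is mainly a statement about scaling. Its constants are not optimized, and inequality (17) gives no key for a device of realistic size against dozens of copies. The distillation steps are elementary, but the reconciliation bound uses a random linear code and does not supply an efficient decoder. All the optical results rely on the Gaussian model of Ref. [4], with independent modes, independent fabrication errors and known variances. An implementation would have to validate these assumptions.

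The exact power of $K$ remains open. Inequality (8) discards some terms, so the exponent $\gamma$ can probably be reduced. We do not know whether the exponent 2 of the converse is achievable.
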